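# Credible Optimal Auctions in Bounded Rounds: Many Items and All Regular Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Commitments and deposits can make an auction strategyproof, revenue-optimal and credible. For unbounded values, protocols of this kind with a worst-case bound on the number of rounds were known only for single-parameter matroid settings with strongly regular distributions. We give a four-round broadcast protocol for arbitrary multi-item valuations with finite means, even correlated ones. Over private channels, four rounds suffice for every downward-closed single-parameter setting with independent values of finite mean. For a single item and i.i.d. bidders, we show that a bounded-round broadcast protocol exists for every regular distribution with a monopoly price. We also determine exactly when the second-price auction itself has one.

## 1. Introduction

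An auction is *credible* if the auctioneer cannot profit from undetectable deviations, such as shill bidding. Akbarpour and Li [AL20] showed that a credible, strategyproof, optimal single-item auction must be ascending, so it needs unboundedly many rounds.

Commitments offer a way around this, since they stop shill bids from depending on real bids. However, the auctioneer can still withhold shill bids after seeing the real ones. Deposits must deter this, which is difficult when values are unbounded.

### Previous results

| Work | Setting | Distributions | Channel | Worst-case rounds |
|---|---|---|---|---|
| Ferreira–Weinberg [FW20] | one item | monotone hazard rate (MHR), or bounded | private | 2 |
| Essaidi–Ferreira–Weinberg [EFW22] | one item | i.i.d., finite monopoly price | private | unbounded |
| Chitra–Ferreira–Kulkarni [CFK24] | one item | i.i.d., α-strongly regular, α>0 | broadcast | 2 |
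| Ganesh–Zhang [GZ25] | matroids | α-strongly regular, α>0 | broadcast (private if MHR) | 2 |
| [GZ25] | matroids | general | broadcast | unbounded |

The two-round protocol in these works is the deferred-revelation auction. Whatever the deposit, it fails to be credible:

- for some regular distributions [FW20, CFK24];
- over private channels, for some strongly regular distributions [FW20];
- for every downward-closed non-matroid constraint, even with one exponentially distributed bidder [GZ25].

Recent work [L+26] still relies on matroids and strong regularity for revenue optimality.

For several items and additive bidders, Daskalakis et al. [DFLSV20] give a credible auction that is approximately optimal but not truthful. Chung, Wu and Shi [CWS25] obtain constant rounds for identical items on a discretized value domain, using cryptography much stronger than commitments.

This leaves two problems open.

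1. Is there a credible, strategyproof, bounded-round **multi-item** auction with optimal, or even approximately optimal, revenue?
2. Is there a credible, strategyproof, optimal, bounded-round single-item auction for **every regular distribution**?

### New results

We answer both questions affirmatively. The model is defined in Section 2, and $N$ denotes the number of participants.

**Theorem 1 (many items).** Let bidders have arbitrary, possibly correlated, valuations over bundles. Assume each bidder's largest bundle value has finite mean. Every truthful mechanism has a strategyproof four-round broadcast implementation in which no auctioneer strategy earns more than the optimal truthful revenue $\mathrm{OPT}$.

In particular, the implementation of any optimal mechanism is exactly credible. If the optimum is not attained, honesty is within a factor $1-\varepsilon$ of the best deviation when a $(1-\varepsilon)$-optimal mechanism is used.

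**Theorem 2 (private channels).** Consider any downward-closed single-parameter setting with independent values, each having a positive density on an interval and a finite mean. Myerson's optimal auction has a strategyproof, credible, four-round implementation over private channels.

All strongly regular distributions have finite mean. Thus Theorem 2 is new even for one item.

**Theorem 3 (all regular distributions).** Consider one item and i.i.d. values from a regular distribution. Assume $R(p)=p\Pr[v\ge p]$ attains its maximum at some $r$. Call the distribution *flat* if $R$ is constant on $[r,\infty)$, that is, if it has an exact equal-revenue tail from $r$ on. Over a broadcast channel:

- **(a)** If the distribution is not flat, the second-price auction with reserve $r$ has a strategyproof, credible, six-round implementation.
- **(b)** If it is flat, a different optimal auction has a strategyproof, credible implementation in at most $2N+3$ rounds.
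- **(c)** If it is flat, the second-price auction with reserve $r$ has no credible implementation with any finite bound on rounds, even for $N=3$.

### Method

We start from the accounting of Ganesh and Zhang. They compare a deviation with the outcome in which all shill bids are opened, and charge the gain from each bidder to a forfeited deposit. They need matroid exchange to find a deposit for each bidder, and light tails to make that deposit large enough.

We keep the accounting but change the protocol. After committing, bidders release just enough information to set a deposit that covers the bids. This information is too weak, in expectation, to make quitting at that point worthwhile.

Raising deposits during the protocol is due to [EFW22]. That a large deposit suffices for bounded values is observed in [FW20]. Our random caps are related in spirit to market segmentation [BBM15], and our lower bound to Cleve's abort argument [C86].

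## 2. Model

**Mechanisms.** Utilities are quasilinear, and values are nonnegative and depend only on a bidder's own bundle. Feasibility is downward closed. A mechanism is *truthful* if it is dominant-strategy incentive compatible and ex-post individually rational, with nonnegative payments. $\mathrm{OPT}$ is the supremum of the expected revenue of truthful mechanisms for the real bidders.

For a randomized mechanism, these conditions hold in expectation over its lottery. We charge expected payments and draw the lottery at the very end, so the draw does not affect profit.

**Participants.** The protocol starts from a list of $N$ participants with declared priors. Of these, $n\ge1$ are real and have correct priors. The rest are shills, and only the auctioneer knows which. A truthful mechanism $M_S$ is specified for each subset $S$ of participants.

**Commitments.** As in the works in the table, commitments are ideal. A commitment reveals nothing, is tied to its author, and opens only to the content fixed at its creation. Malformed content is read as a fixed default value. Messages may be real numbers, and all strategies are measurable.

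**Ground rules.** Like the earlier protocols, ours obey two rules.

- **(G1)** Deposits are visible. A participant can forfeit only money already deposited. Anyone who follows the protocol is refunded.
- **(G2)** A participant who fails to comply is deleted and forfeits her deposit, which does not go to the auctioneer. The survivors $S$ receive the outcome of $M_S$, and the auctioneer keeps its payments.

Rule (G2) excludes cancelling the sale or confiscating its revenue after a dropout. Such remedies trivialize the broadcast problem, but they let any participant wreck the auction (see [FW20]).

A protocol is *strategyproof* if following it with one's true valuation is an ex-post Nash equilibrium. All our protocols have this property for the same reason. When the others comply, a bidder is either deleted, with utility at most zero, or receives the truthful mechanism's outcome for her committed bid. Her other messages affect only refundable deposits.

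The auctioneer's *profit* is the real bidders' payments minus the forfeits she bears. A protocol is *credible* if no strategy has higher expected profit than running it honestly without shills.

**Broadcast.** Rounds are synchronous and feasibility is public. The auctioneer cannot censor real bidders, but she moves last in every round. Forfeits are burnt. The private-channel model appears in Section 5.

**Notation for the broadcast proofs.** Fix the auctioneer's coins. Round 1 consists of commitments and an initial deposit, and anyone who skips it is not admitted. The admitted shills and their committed contents are therefore constants.

Let $P\ge0$ be the real bidders' total payment if the mechanism is run on all committed bids. Fixing the shill bids and discarding what the shills win gives a truthful mechanism for the real bidders. Hence

$$\mathbb E[P]\le \mathrm{OPT}.\tag{1}$$

A shill *defaults* when she omits a required action, or makes a statement that will fail a check against her commitment. Let $T\ge2$ be the first round with a default, and let $T=\infty$ if there is none. If $T=\infty$, the profit is $P$. Otherwise the auctioneer loses at least the deposit that each participant held at the start of round $T$.

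## 3. Random caps

The following lemma lets bidders announce upper bounds on their values while posterior means stay uniformly bounded.

**Lemma 4.** Let $V_1,\dots,V_N\ge0$ have finite means. There are a constant $\kappa$ and independently randomized rules $V_j\mapsto C_j$, depending only on the marginal distributions, such that $V_j\le C_j<\infty$ and

$$\mathbb E\Big[\sum_{j\in J}V_j\ \Big|\ (C_j)_{j\in J}\Big]\le\kappa$$

for every nonempty $J\subseteq[N]$ and every joint distribution with these marginals.

*Proof.* Since the means are finite, we can choose $0<\tau_0<\tau_1<\cdots\to\infty$ with

$$\sum_j\Pr[V_j>\tau_0]\le\tfrac12,\qquad \sum_j\mathbb E\big[V_j\mathbf 1\{V_j>\tau_{k-1}\}\big]\le2^{-(N+1)k}\quad(k\ge1).$$

Let $K_j=\min\{k:V_j\le\tau_k\}$. Draw independent $G_j$ with $\Pr[G_j=g]=2^{-g-1}$ for $g\ge0$, and set $C_j=\tau_{K_j+G_j}$.

Given the values, the probability of observing $(\tau_{k_j})_{j\in J}$ is a constant times

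$$w=\prod_{j\in J}2^{K_j}\mathbf 1\{K_j\le k_j\}.$$

By Bayes' rule, the conditional expectation equals $\mathbb E[w\sum_{j\in J}V_j]/\mathbb E[w]$.

The denominator is at least $\Pr[K_j=0\text{ for all }j\in J]\ge\frac12$. Put $V^*=\max_{j\in J}V_j$ and split according to the value of $\max_{j\in J}K_j$. The numerator is then at most

$$N\Big(\tau_0+\sum_{k\ge1}2^{Nk}\,\mathbb E\big[V^*\mathbf 1\{V^*>\tau_{k-1}\}\big]\Big)\le N(\tau_0+1).$$

So $\kappa=2N(\tau_0+1)$ works. ∎

*Remark.* For independent positive values with finite third moments, one can simply take $C=V/\sqrt U$ with $U$ uniform on $(0,1)$. Then $\mathbb E[C]=2\mathbb E[V]$, and

$$\mathbb E[V\mid C=y]=\frac{\mathbb E[V^3\mathbf 1\{V\le y\}]}{\mathbb E[V^2\mathbf 1\{V\le y\}]}\le\frac{\mathbb E[V^3]}{\mathbb E[V^2]}.$$

## 4. Many items: proof of Theorem 1

Let $V_j$ be participant $j$'s largest bundle value. Declared priors must give it a finite mean. Apply Lemma 4 to these priors.

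**Protocol.**

1. Each participant commits to her valuation and deposits $\kappa$.
2. Each participant $j$ announces her cap $C_j\ge0$.
3. Each participant raises her deposit to $\kappa+\sum_j C_j$.
4. All commitments are opened, and the mechanism is run on the survivors.

Let $W$ be the sum of $V_i$ over the real bidders. By individual rationality they pay at most $W$, whichever shills are deleted. There are three cases.

- **$T\in\{2,3\}$.** This event is determined by the real bidders' caps. On it, the profit is at most $W-\kappa$. By Lemma 4, its contribution to expected profit is nonpositive.
- **$T=4$.** The forfeit is at least $\sum_jC_j\ge W$, so the profit is nonpositive.
- **$T=\infty$.** The profit is $P$.

By (1), the expected profit is at most $\mathbb E[P\mathbf 1\{T=\infty\}]\le\mathrm{OPT}$. This holds whichever truthful mechanisms $M_S$ the auctioneer posts. ∎

## 5. Private channels: proof of Theorem 2

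We use the model of [FW20]. Each bidder knows her own prior and talks only to the auctioneer. The auctioneer may show different bidders different participant lists, competitors' priors and downward-closed constraints. She may interleave the sessions arbitrarily and falsely report dropouts.

Her deviation must be *safe*. That is, each bidder's view must be consistent with some execution of the protocol, and the real winners must be feasible under the true constraint.

Inequality (1) can now fail, because the auctioneer can overbook and then repair feasibility through deletions. We therefore argue one bidder at a time, as in [GZ25].

We use these standard facts from Myerson [M81]. Each prior has an integrable, nondecreasing ironed virtual value $\phi_i$ with $\phi_i(v)\le v$, such that:

- Every monotone $0/1$ allocation rule $x$ with critical-bid payment $p$ satisfies $\mathbb E[p]\le\mathbb E[\phi_i(v_i)x]$.
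- Choosing a feasible set $S$ that maximizes $\sum_{i\in S}\phi_i(v_i)$, with ties broken by a fixed order and critical-bid payments, is truthful. Its revenue is $\mathrm{OPT}=\mathbb E[\max_S\sum_{i\in S}\phi_i(v_i)]$.

By downward closure, every winner of this auction has $\phi_i(v_i)\ge0$.

Apply Lemma 4 to each prior separately, obtaining a constant $\kappa_i$ and a cap rule.

**Protocol.** The auctioneer forwards all messages.

1. Everyone commits to a bid. For each $i$, every $j\ne i$ deposits $\kappa_i$ in favour of $i$.
2. After receiving the list of commitments, each $i$ announces her cap $C_i$.
3. For each $i$, every $j\ne i$ raises her deposit in favour of $i$ to $\kappa_i+C_i$.
4. After being told who has complied, each $i$ opens her bid. Myerson's auction is run on the survivors.

If $j$ is deleted, each survivor receives the deposit that $j$ made in her favour, whether or not she wins. The rest of $j$'s deposit is burnt.

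**Credibility.** Fix a safe deviation and its coins. For a real bidder $i$, let $x_i$ be her allocation, $p_i$ her payment and $F_i$ the forfeits she receives. Real bidders comply and must be refunded, so the profit is at most $\sum_i(p_i-F_i)$.

Fix $i$, and let $Z$ consist of the other real bidders' values and coins. The list shown to $i$ is fixed before she sends anything informative. So this list, its committed contents, and the priors and constraint shown with it are functions of $Z$.

Let $\hat x_i,\hat p_i$ be her allocation and payment if that whole list were opened. If she is never admitted, set all her quantities to zero. For each $Z$ this is a monotone rule with critical-bid payments. Writing $\phi=\phi_i(v_i)$, we get

$$\mathbb E[\hat p_i-\phi\hat x_i]\le0.\tag{2}$$

Define

$$g=(p_i-\phi x_i)-(\hat p_i-\phi\hat x_i).$$

If $i$ sees no deletion, then $g=0$. In all cases $g\le v_i$:

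- If $x_i=0$, then $p_i=0$ and $g\le\phi\hat x_i\le v_i$.
- If $x_i=1$, then $\phi\ge0$ and $g\le p_i-\phi(1-\hat x_i)\le v_i$.

Let $A$ be the event that $i$ is told of a deletion before she opens. It is determined by $(Z,C_i)$, and $F_i\ge\kappa_i$ on $A$. Since $Z$ is independent of $(v_i,C_i)$, Lemma 4 gives

$$\mathbb E[(g-F_i)\mathbf 1_A]\le\mathbb E[(v_i-\kappa_i)\mathbf 1_A]\le0.$$

Outside $A$, either she sees no deletion and $g=0$, or $F_i\ge C_i\ge v_i\ge g$. Hence $\mathbb E[g-F_i]\le0$. Adding (2) gives

$$\mathbb E[p_i-F_i]\le\mathbb E[\phi_i(v_i)x_i].$$

Now sum over the real bidders. The real winners are always feasible, so the sum is at most $\mathrm{OPT}$. ∎

## 6. All regular distributions: proof of Theorem 3

Regular distributions can have infinite mean, so Lemma 4 no longer applies to the values. We instead control the order in which information is released.

Let $D$ be the distribution function, with a positive density on an interval. Regularity means that $\varphi(v)=v-(1-D(v))/D'(v)$ is nondecreasing. Since $R'=-\varphi D'$ on the support, $R$ is nonincreasing on $[r,\infty)$. Put

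$$R^*=R(r),\qquad c=\lim_{p\to\infty}R(p),\qquad\Delta=R^*-c.$$

The distribution is flat exactly when $\Delta=0$.

For $p$ in the support, integration gives $R(p)=c+\mathbb E[\varphi(v)\mathbf 1\{v\ge p\}]$. A truthful mechanism amounts to offering each bidder a random price, possibly infinite, that is independent of her value. Its revenue is therefore at most $nc+\mathbb E[\max_i\varphi(v_i)^+]$. The second-price auction with reserve $r$ attains this bound. As $\mathbb E[\varphi^+]=\Delta$,

$$\mathrm{OPT}=nc+\mathbb E\big[\max_i\varphi(v_i)^+\big]\ge nc+\Delta.\tag{3}$$

In the flat case, $\mathrm{OPT}=nR^*$.

### 6.1 Part (a): six rounds

A shill bid is dangerous mainly when it lies somewhat below a real bid. We use hashing to detect clusters of nearby bids without revealing their scale. The lowest bids in each cluster are opened first, and they determine the deposit.

**Parameters.** Let $\delta=\Delta/(6N^2)$. Choose $B\ge r$, then $\eta>0$, then positive integers $L$ and $H$, such that

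$$R(B)\le c+\delta,\qquad \eta R^*\le\delta,\qquad R^*(1+\eta)^{-L}\le\delta,\qquad \frac{R^*N^2(L+1)^2}{H}\le\delta.$$

Bids are positive, and a bid $b$ has *level* $\ell=\lfloor\log_{1+\eta}b\rfloor$. Given a function $h:\mathbb Z\to\mathbb Z_H$, the *tag* of $b$ is

$$(h(\ell),h(\ell-1),\dots,h(\ell-L)).$$

For fixed $h$, let $m(h)$ be the least positive probability of a tag when $b\sim D$. There are finitely many tags, so $m(h)>0$. Choose $q\in(0,1]$ with $R^*\Pr[m(h)<q]\le\delta$, where $h$ has independent uniform entries. Set

$$f=B+N^2R^*/q.$$

**Protocol.**

1. Each participant commits to a bid and, separately, to a uniformly random seed $\mathbb Z\to\mathbb Z_H$. She deposits $f$. (A seed, like a bid, can be encoded as one real number.)
2. The seeds are opened, and $h$ is their sum.
3. Each participant announces her tag. She is a *follower* if one of its last $L$ entries equals the first entry of someone else's tag. Otherwise she is a *leader*.
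4. Leaders open their bids.
5. Everyone raises her deposit to $f+(1+\eta)^{NL}b^*$, where $b^*$ is the largest opened bid, or $0$ if there is none.
6. Followers open their bids. Anyone whose tag was false is deleted. The second-price auction with reserve $r$ is run on the survivors, with ties broken in a fixed order.

Write $b_j$ and $\ell_j$ for committed bids and their levels. For a real bidder, $b_i=v_i$.

**Case 1: every shill bid is at most $B$.** If a real bidder wins on the committed bids, deleting shills can only lower her payment. Otherwise, any sale to a real bidder after deletions is at a price of at most $B\le f$, while deletions cost at least $f$. So the profit is always at most $P$, and (1) applies.

**Case 2: some shill bid exceeds $B$.** On the committed bids, each real bidder faces a price above $B$ that is independent of her value. Thus

$$\mathbb E[P]\le n(c+\delta).\tag{4}$$

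We show that defaults add at most $5N^2\delta$ to this.

For a real bidder $i$ and any other admitted participant $j$, call $(i,j)$ *near* if $1\le\ell_i-\ell_j\le L$. Define

$$Y_i=\sum_{j\ne i}b_j\mathbf 1\{(i,j)\text{ near}\},\qquad Q=\sum_{i\text{ real}}\ \sum_{j\ne i}b_j\mathbf 1\{B<b_j\le v_i,\ (i,j)\text{ not near}\}.$$

A real winner pays either $r$ or another participant's bid. So, whatever is deleted, the revenue is at most $B+Q+\sum_iY_i$.

*Pairs that are not near.* If $b_j\le v_i$ and $(i,j)$ is not near, then $v_i<(1+\eta)b_j$ or $v_i>(1+\eta)^Lb_j$. For $b>B$,

$$b\Pr[b\le v<(1+\eta)b]=R(b)-\frac{R((1+\eta)b)}{1+\eta}\le c+\delta-\frac c{1+\eta}\le2\delta,$$

and $b\Pr[v>(1+\eta)^Lb]\le R^*(1+\eta)^{-L}\le\delta$. Since $b_j$ is independent of $v_i$,

$$\mathbb E[Q]\le3N^2\delta.\tag{5}$$

*Bad hash functions.* In the analysis, let $h$ be the sum of all committed seeds. It equals the protocol's $h$ unless $T=2$. It is uniform and independent of the bids, because at least one bidder is real.

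A *collision* occurs if $h$ is not injective on the set $\{\ell_j-k: j\text{ admitted},\ 0\le k\le L\}$. Let $\mathcal B$ be the event that there is a collision or $m(h)<q$. Given the bids, $\mathcal B$ has probability at most $2\delta/R^*$. A near pair has $v_i>b_j$, so $\mathbb E[Y_i]\le NR^*$. Therefore

$$\mathbb E\Big[\mathbf 1_{\mathcal B}\sum_iY_i\Big]\le2N^2\delta.\tag{6}$$

*Defaults before round 6.* Fix a real bidder $i$. Let $\mathcal G_i$ be generated by the other real values, all seeds, and $i$'s tag under $h$. When $m(h)\ge q$, conditioning on her tag multiplies probabilities by at most $1/q$. On that event,

$$\mathbb E[Y_i\mid\mathcal G_i]\le\sum_{j\ne i}R(b_j)/q\le NR^*/q.$$

Consider the event

$$A_i=\{T\le3\}\cup\{T\in\{4,5\}\text{ and }i\text{ is a follower}\}.$$

It belongs to $\mathcal G_i$. Indeed, $i$ reveals nothing about her value beyond her tag through round 3, and through round 5 if she is a follower.

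If $T\in\{4,5\}$, all tags are true, so $Y_i>0$ implies that $i$ is a follower. Hence $Y_i\mathbf 1\{T\le5\}=Y_i\mathbf 1_{A_i}$. Since $A_i\subseteq\{T\le5\}$,

$$\mathbb E\big[Y_i\mathbf 1\{T\le5,\ m(h)\ge q\}\big]\le\frac{NR^*}q\Pr[T\le5].\tag{7}$$

*Defaults in round 6.* Suppose $T=6$ and there is no collision. Each follower then has another participant between $1$ and $L$ levels below her. Following these links reaches a leader within $N-1$ steps.

All leaders opened their bids, so every bid is at most $(1+\eta)^{(N-1)L+1}b^*\le(1+\eta)^{NL}b^*$. The forfeit covers any payment, and the profit is nonpositive.

*Conclusion.* Combining the cases, the profit is always at most

$$P+Q+\mathbf 1_{\mathcal B}\sum_iY_i+\mathbf 1\{T\le5\}\Big(B-f+\mathbf 1\{m(h)\ge q\}\sum_iY_i\Big).$$

The last term has nonpositive expectation by (7) and the choice of $f$. By (4)–(6) and then (3), the expected profit is at most

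$$nc+6N^2\delta=nc+\Delta\le\mathrm{OPT}.\qquad∎$$

### 6.2 Part (b): flat distributions

Here there is no slack $\Delta$ to absorb errors. However, every price of at least $r$ is optimal, so we may use a very sparse set of prices.

**The auction.** Let $a_k=r2^{k^2}$ for $k\ge0$. Redefine the level of a bid $b$ as $\ell=\max\{k:a_k\le b\}$, with $\ell=-1$ if $b<r$.

Offer each survivor the price $a_{m+1}$, where $m$ is the highest level among the other survivors, or $-1$ if there are none. She buys exactly when her level exceeds $m$, so at most one bidder buys. Each bidder faces a price of at least $r$ that is independent of her bid. The auction is therefore truthful and earns $nR^*=\mathrm{OPT}$.

**Parameters.** Put $X_i=a_{\ell_i-1}$ if $\ell_i\ge1$, and $X_i=0$ otherwise. For a real bidder,

$$\mathbb E[X_i]\le R^*\sum_{k\ge1}a_{k-1}/a_k<\infty.$$

Every residue of $\ell_i$ modulo $N+1$ has positive probability. Let $q$ be the least of these probabilities. Apply Lemma 4 to the single variable $X_i$ conditioned on each residue, and let $\kappa$ be the largest resulting constant. Set $f=r+\kappa+N^2R^*/q$.

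For $C\ge0$, let $u(C)=a_{k+1}$, where $k$ is least with $a_k>C$. If $X_j\le C$, then $\ell_j\le k$, and so

$$b_j<a_{\ell_j+1}\le u(C).\tag{8}$$

**Protocol.**

1. Everyone commits to a bid and deposits $f$.
2. Everyone announces $z_i=\ell_i\bmod(N+1)$. Let $z$ be the least unused residue. Order the participants by $(z_i-z)\bmod(N+1)$, breaking ties by name.
3. Each participant $i$, in this order, gets two rounds. In the first she announces a cap $C_i$ on $X_i$, using the rule for her residue. In the second everyone adds $u(C_i)$ to her deposit.
4. All bids are opened. Anyone with a false residue or with $X_i>C_i$ is deleted, and the auction is run on the survivors.

This takes at most $2N+3$ rounds. Because $z$ is unused, true residues guarantee that

$$\ell_i=\ell_j+1\ \Longrightarrow\ j\text{ precedes }i.\tag{9}$$

**Credibility.** Suppose $T=t<\infty$, so that all statements before round $t$ are true. Call a participant *covered* if both her rounds precede $t$, *current* if $t$ is one of her rounds, and *waiting* otherwise. Let $U=\sum_{j\text{ covered}}u(C_j)$. The auctioneer forfeits at least $f+U$.

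A real winner $i$ pays either $r$ or a price $a_{\ell_j+1}\le v_i$ with $j\ne i$. We bound the latter price in each case.

- If $i$ is covered, it is at most $v_i\le U$, by (8).
- If $i$ is current and $\ell_j+1=\ell_i$, then $j$ is covered by (9). The price is at most $U$, by (8).
- If $i$ is current and $\ell_j+1<\ell_i$, it is at most $X_i$.
- If $i$ is waiting, it is at most $Y_i'=\sum_{j\ne i}a_{\ell_j+1}\mathbf 1\{v_i\ge a_{\ell_j+1}\}$.

If $t$ is the last round, everyone is covered, and the profit is nonpositive.

Otherwise, condition on the real bidders' messages through round $t$. These determine the event $\{T=t\}$ and everyone's status, and the real values remain independent. A waiting bidder has revealed only her residue, so the conditional mean of $Y_i'$ is at most $NR^*/q$. The current bidder, if real, has revealed only her residue and cap, so the conditional mean of $X_i$ is at most $\kappa$.

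The conditional expected revenue is therefore at most $r+U+\kappa+N^2R^*/q=f+U$. So defaults contribute nothing positive, and the expected profit is at most $\mathbb E[P]\le\mathrm{OPT}$. ∎

### 6.3 Part (c): the auction must change

Consider any broadcast protocol for three participants with a finite bound on rounds. Each honest message is a function of the sender's value, her coins and the transcript. Ideal commitments are uninformative tokens, and openings are ordinary messages. Deposits and the outcome are functions of the transcript.

We assume (G1) and only a weak form of (G2): if a participant falls silent, the auctioneer receives the payment of the second-price auction run either with or without that participant's bid. Suppose the protocol is credible whichever participants are real.

Run it honestly on three independent values, listing the messages of each round in a fixed order. Given a transcript prefix $\pi$, the participants' private states are independent, because the likelihood of $\pi$ factors. Let $\mu_i^\pi$ be the posterior distribution of $i$'s value. If $i$'s next message extends $\pi$ to $\pi'$, only her posterior changes, and $\mathbb E[\mu_i^{\pi'}\mid\pi]=\mu_i^\pi$.

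Let $I_t=[2^t,2^{t+1})$. Call $\pi$ *rich* if, for some $\varepsilon>0$, the set

$$A=\big\{t\in\mathbb N:\ 2^t\ge r,\ \ 2^t\mu_i^\pi(I_t)\ge\varepsilon\ \text{ and }\ 2^t\mu_i^\pi([2^t,\infty))\le1/\varepsilon\ \text{ for all }i\big\}$$

has positive upper density.

The empty prefix is rich, since the two quantities equal $R^*/2$ and $R^*$. A complete transcript is almost surely not rich, since the outcome bounds the losers' values. The number of messages is bounded, so the following claim gives a contradiction.

**Claim.** Almost every rich prefix $\pi$ has a rich one-message extension $\pi'$ with positive conditional probability.

*Proof.* Let $i$ be the next sender. Suppose she is the only real bidder, and that the auctioneer runs the other two participants $j,l$ honestly with bids $b_j,b_l\sim D$. By flatness this earns exactly $R^*=\mathrm{OPT}$. So no modification of this strategy can earn more.

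Consider silencing $l$ just after $i$'s message, in a state where

$$r\le b_j<b_l\quad\text{and}\quad\mu_l^\pi([0,b_j))>0.\tag{10}$$

Then $i$ buys at price $b_j$ whenever $v_i>b_j$. To see this, note that given $\pi'$ and the states of $i$ and $j$, the continuation does not depend on $l$'s bid. With positive posterior probability that bid is below $b_j$, and then both permitted outcomes are this sale.

Silencing $l$ costs at most her current deposit $d=d(\pi)<\infty$. Credibility therefore implies that, almost surely on (10),

$$b_j\,\mu_i^{\pi'}((b_j,\infty))\le d+b_l\,\mu_i^{\pi'}([b_l,\infty)).\tag{11}$$

Otherwise the auctioneer would gain by silencing $l$ exactly when (10) holds and (11) fails.

Now fix a rich $\pi$, with its $\varepsilon$ and $A$. The elements of $A$ whose gap from the previous element exceeds $G$ have upper density at most $1/G$. Taking $G$ large, we find a gap $g\ge1$ for which

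$$A'=\{t\in A:\ t-g\in A,\ t-g>\min A\}$$

has positive upper density. Put

$$w_t=2^t\mu_i^{\pi'}(I_t),\qquad W_t=2^t\mu_i^{\pi'}([2^t,\infty)).$$

Take $t\in A'$ and $s\in A$ with $s>t$. Given $\pi'$, the event $\{b_j\in I_{t-g},\ b_l\in I_s\}$ has positive probability. It implies (10), because $\mu_l^\pi(I_{\min A})>0$. So (11) gives $2^{-g}W_t\le d+2W_s$ almost surely. Hence, for all $t\in A'$,

$$w_t\le W_t\le Z:=2^g\Big(d+2\liminf_{s\in A}W_s\Big).$$

For $s\in A$ we have $\mathbb E[W_s\mid\pi]\le1/\varepsilon$. Fatou's lemma thus gives $\mathbb E[Z\mid\pi]<\infty$.

For $t\in A'$ we have $\mathbb E[w_t\mid\pi]\ge\varepsilon$. The reverse Fatou lemma, with dominating variable $Z$, now gives

$$\mathbb E\Big[\limsup_{m\to\infty}\frac1m\sum_{t\in A',\,t\le m}w_t\ \Big|\ \pi\Big]>0.$$

So with positive probability this limit superior is positive and $Z$ is finite. In that event, for small enough $\varepsilon'\le\min(\varepsilon,1/Z)$, the set $\{t\in A':w_t\ge\varepsilon'\}$ has positive upper density. On this set $W_t\le1/\varepsilon'$, and the other two posteriors are unchanged. Thus $\pi'$ is rich. ∎

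This completes the proof of Theorem 3.

## 7. Scope

As in the earlier work, commitments are ideal and refundable deposits are costless. Our deposits can be large. We bound rounds, not bits or computation. The lower bound concerns commitments with visible deposits, and does not cover timed commitments or secure computation.

Two questions remain open. Can Theorem 1 be proved over private channels? Can the number of rounds in Theorem 3(b) be made independent of $N$?
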